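\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{A converse to the complex absorbing potential method}
\author{Claude}
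\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit set, as $\ve\to0+$, of the eigenvalues of $-\Delta+V-i\ve x^2$, without assuming decay or analyticity of $V$. Stark and many-body Coulomb Hamiltonians are included. If the limit set is discrete in a domain and remains so under compactly supported perturbations of $V$, then the resolvent continues meromorphically to that domain, and the eigenvalues determine the resonances with their multiplicities. For rapidly decaying potentials, discreteness for the single operator already implies that the limit points are exactly the poles of the continued resolvent trace. We also solve a problem of Zworski: the limit set is not discrete for his candidate $V=\sin x/x$. For a generic Schwartz perturbation of the free Stark Hamiltonian it is the whole closed lower half plane.
\end{abstract}

\section{Introduction}
The purpose of this paper is to show that the complex absorbing potential method can construct resonances, and not only approximate resonances which are already known to exist. We work with
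\[ P=-\Delta+V(x)\quad\text{on } L^2(\RR^n) \]
under the following condition.

\begin{asm}\label{asm}
We have $V=V_1+V_{\mathrm{sing}}$, where both terms are real and measurable, $|V_1(x)|\le C\jx$, and $V_{\mathrm{sing}}$ is $-\Delta$-bounded with relative bound $0$.
\end{asm}

This covers all bounded potentials, Stark Hamiltonians, and many-body Coulomb Hamiltonians with or without an electric field. For $0\le\ve\le1$ we put
\[ P_\ve=P-i\ve x^2,\qquad R_\ve(z)=(P_\ve-z)^{-1}. \]
When $\ve>0$, the spectrum of $P_\ve$ is discrete and does not meet $\CC_+=\{\IM z>0\}$. Our object is the \emph{limit set}
\[ \Lambda(P)=\bigcap_{\ve_0>0}\overline{\bigcup_{0<\ve<\ve_0}\sigma(P_\ve)}. \]
If $z$ is not an accumulation point of $\Lambda(P)$, then a small circle around $z$ is free of eigenvalues for all small $\ve>0$. By continuity, the number of eigenvalues inside it, counted with algebraic multiplicity, does not depend on small $\ve$. We call this number $\mu_z(P)$. It is positive exactly when $z\in\Lambda(P)$, and these eigenvalues converge to $z$.

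Throughout the paper, $\Omega\subset\CC$ is a connected open set containing $\CC_+$. A set is \emph{discrete in $\Omega$} if it has no accumulation point in $\Omega$. We write $B_r=\{x\in\RR^n|\,|x|<r\}$, and $X_r$ is the Fr\'echet space of real smooth functions on $\RR^n$ supported in $\overline{B_r}$. The main theorem reads as follows.

\begin{thm}\label{thm-1}
Under Assumption~\ref{asm}, the following are equivalent.

\noindent
(a). For every $w\in\Cinf_c(\RR^n;\RR)$, the set $\Lambda(P+w)$ is discrete in $\Omega$.

\noindent
(b). For every $r\ge1$, this is true for a non-meagre set of $w\in X_r$.

\noindent
(c). The set $\Lambda(P)$ is discrete in $\Omega$, and for every $\chi\in L^\infty_{\mathrm{comp}}(\RR^n)$ the operator $\chi R_\ve(z)\chi$ converges in norm as $\ve\to0+$, locally uniformly in $\Omega\setminus\Lambda(P)$.

If they hold, then $\chi R_0(z)\chi$ continues meromorphically from $\CC_+$ to $\Omega$ with poles of finite rank. For $z\in\Omega$ and all sufficiently large $r$, the multiplicity of the resonance
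\[ m_z=\rank\frac1{2\pi i}\oint_z1_{B_r}R_0(\zeta)1_{B_r}\,d\zeta \]
is given by
\begin{equation}\label{eq-mult}
m_z=\mu_z(P)-\min_{w\in\Cinf_c(\RR^n;\RR)}\mu_z(P+w).
\end{equation}
\end{thm}

Condition (a) concerns only the location of eigenvalues, and no resolvent bound is assumed. Formula \eqref{eq-mult} says that the resonances are exactly the limit points which can be moved by a compactly supported change of the potential. The minimum is zero in the settings of \cite{Z} and \cite{K1}. We do not know whether it can ever be positive, nor whether $w=0$ is enough in (a).

For rapidly decaying potentials, neither question arises if resonances are defined by a trace. We fix an integer $p>2n$.

\begin{thm}\label{thm-2}
Let $P$ and $Q$ satisfy Assumption~\ref{asm}, and let $W=P-Q$ satisfy $|W(x)|\le C_j\jx^{-j}$ for all $j$. If $\Lambda(P)$ and $\Lambda(Q)$ are discrete in $\Omega$, then
\[ F(\zeta)=\tr\bigl((P-\zeta)^{-p}-(Q-\zeta)^{-p}\bigr),\qquad\zeta\in\CC_+, \]
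continues meromorphically to $\Omega$. Its principal part at any $z\in\Omega$ is
\[ (\mu_z(P)-\mu_z(Q))(z-\zeta)^{-p}. \]
If $z\in\Omega\cap\Lambda(P)\setminus\Lambda(Q)$, the elementary symmetric functions of the eigenvalues of $P_\ve$ converging to $z$ have complete asymptotic expansions in powers of $\ve$. In particular these eigenvalues are $z+\OO(\ve^{1/\mu_z(P)})$.
\end{thm}

The basic choices are $Q=-\Delta+x_1$, for which $\Lambda(Q)=\emptyset$, and $Q=-\Delta$, for which $\Lambda(Q)=e^{-\pi i/4}[0,\infty)$ (see \cite[Section~3]{K1}). In the second case, the jump of the trace across the real axis is a constant multiple of the $p$-th derivative of the scattering phase. Thus the scattering phase is real analytic at every positive energy outside $\Lambda(P)$.

Such results also tell us when the method fails. Zworski \cite[Example~4]{Z} asked for a Schr\"odinger operator whose limit set is not discrete, the ray $e^{-\pi i/4}[0,\infty)$ being disregarded, and he proposed $V=\sin x/x$. Kameoka and Nakamura \cite{KN} obtained a result in the opposite direction: for this potential the limit set is discrete in a complex neighborhood of $[0,\infty)\setminus\{j^2/4|\,j\in\ZZ\}$. We show that the proposal is nevertheless correct.

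\begin{thm}\label{thm-3}
Let $n=1$, let $V$ be real, bounded and even, and let $E\in\RR$. Suppose that the Weyl function of $V$ on $(0,\infty)$ has no meromorphic continuation from $\CC_+$ to a neighborhood of $E$. Then $E$ belongs to an unbounded connected component of $\Lambda(P)$. This is the case for $V(x)=\sin x/x$ and $E=1/4$.
\end{thm}

For generic potentials we determine the limit set completely. We set
\[ \Sigma(P)=\sigma(P)\cup\{E-iy|\,E\in\sigma_{\mathrm{ess}}(P),\ y\ge0\}. \]

\begin{thm}\label{thm-4}
Under Assumption~\ref{asm}, we have $\sigma_d(P)\subset\Lambda(P)\subset\Sigma(P)$. For all $w$ in a dense $G_\delta$ subset of the Schwartz space $\mathscr{S}(\RR^n;\RR)$,
\[ \Lambda(P+w)=\Sigma(P+w). \]
In particular, $\Lambda(-\Delta+x_1+w)=\{\IM z\le0\}$ for generic $w\in\mathscr{S}(\RR^n;\RR)$.
\end{thm}

Hence the analyticity assumed in \cite{K1} cannot be replaced by smoothness and rapid decay. Even the existence of a meromorphic continuation of the resolvent does not make the limit set discrete.

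\begin{example}\label{example}
Let $V(x)=2e^{-|x|}\cos4x$ on $\RR$. The kernel of $R_0(\lambda^2)$ is meromorphic in $\lambda\in\CC$. By Xiong's theorem \cite{X2}, the eigenvalues of $P_\ve$ converge to the resonances in the region $\RE\lambda>0$, $\IM\lambda>-1/2$, $\arg\lambda>-\pi/8$. However, $(2-i/2)^2$ is an accumulation point of $\Lambda(P)$ (see subsection~\ref{sec-decay}). The width of the strip in \cite{X2} is therefore optimal.
\end{example}

The method goes back to Seideman and Miller \cite{SM} and Riss and Meyer \cite{RM}. Zworski \cite{Z} proved its convergence for compactly supported potentials and suggested it as a general definition of resonances. Convergence is now known for exterior dilation analytic, exponentially decaying and black box perturbations (\cite{X1}, \cite{X2}, \cite{X3}), for Wigner--von Neumann type potentials (\cite{KN}), and for one-body and many-body Stark Hamiltonians (Kameoka \cite{K1}, \cite{K2}). See \cite{DZ1} and \cite{GZ} for related viscosity limits. Each of these Schr\"odinger results starts from a class of potentials for which the resolvent is known to continue, and uses a complex deformation to estimate $R_\ve$. We are not aware of an earlier result in the converse direction.

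Our theorems have an analogue in rational approximation, where Gonchar and Lungu deduced analytic continuation and convergence from the location of the poles of Pad\'e approximants (\cite{GL}, \cite{G}). Theorem~\ref{thm-4} is related to the fact that small random perturbations, depending on the semiclassical parameter, spread eigenvalues over the pseudospectrum (see Sj\"ostrand \cite{Sj}). Here the perturbation is fixed and the potential need not be smooth. Our main new tool is a Harnack type inequality for the resolvent, Proposition~\ref{prop-harnack}, which rests on Vesentini's theorem \cite{V}. We count eigenvalues by the Gohberg--Sigal theory as in \cite{Z}.

Section~2 collects basic facts about $P_\ve$. The Harnack inequality and Theorem~\ref{thm-1} are the subject of Section~3. Section~4 treats Theorems~\ref{thm-2} and~\ref{thm-3}, and Section~5 treats Theorem~\ref{thm-4}. The proofs of three lemmas are postponed to Section~6.

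\section{The operator with complex absorbing potential}
The operator $P$ is essentially self-adjoint on $\Cinf_c(\RR^n)$ by the Faris--Lavine theorem \cite[Theorem~X.38]{RS}. For $\ve>0$, the potential has relative bound $0$ with respect to $-\Delta-i\ve x^2$. Hence $P_\ve$, $\ve>0$, is an analytic family of type (A) on $D(-\Delta)\cap D(x^2)$ with compact resolvent and core $\Cinf_c(\RR^n)$. For $0\le\ve\le1$ we have $\|R_\ve(z)\|\le1/\IM z$ on $\CC_+$. We also have $R_\ve(z)^T=R_\ve(z)$, where $T$ is the transpose for the bilinear form $\int uv\,dx$.

Let $f=(P_\ve-z)u$ with $u\in H^2_{\mathrm{loc}}$, and let $\phi$ be a real Lipschitz function such that $\phi$ or $u$ has compact support. Then
\[ \RE(\phi^2u,f)=\|\nabla(\phi u)\|^2-\|u\nabla\phi\|^2+(\phi u,(V-\RE z)\phi u). \]
Since $V_{\mathrm{sing}}$ has relative form bound $0$, we obtain
\begin{equation}\label{eq-grad}
\|\phi\nabla u\|\le C\bigl(\|\phi f\|+\|\jx^{1/2}\phi u\|+\|u\nabla\phi\|\bigr)
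\end{equation}
uniformly for $0\le\ve\le1$ and $z$ in a bounded set.

We write $L^2_s=\jx^{-s}L^2$, and $\mathcal{S}_p$ for the Schatten class. The next lemma describes $R_\ve$ in the upper half plane. It is proved in subsection~\ref{proof-upper}.

\begin{lemma}\label{lem-upper}
We have $\|R_\ve(i)\|_{\mathcal{S}_p}\le C\ve^{-1/2}$. For $s\in\RR$ and $J\ge1$,
\[ R_\ve(z)=\sum_{j<J}(i\ve)^jR_0(z)(x^2R_0(z))^j+\OO(\ve^J)\quad\text{in }\mathcal{S}_p(L^2_s,L^2_{s-2J-1}), \]
and each term is bounded in this class, locally uniformly for $z\in\CC_+$.
\end{lemma}

We carry information across the real axis by the two-constants theorem (see \cite{Ra}). Let $U\subset\CC$ be connected and open, $\DD\Subset U$ a disc and $K\subset U$ compact. There is $\theta=\theta(U,\DD,K)\in(0,1)$ such that
\begin{equation}\label{eq-two}
\sup_Kg\le\bigl(\sup_{\DD}g\bigr)^{\theta}\bigl(\sup_Ug\bigr)^{1-\theta}
\end{equation}
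for every bounded $g\ge0$ with $\log g$ subharmonic in $U$. If $A(z)$ is a holomorphic family of bounded operators, this applies to $g=\|A\|$. By Vesentini's theorem (\cite{V}, \cite[Section~6.4]{Ra}), it also applies to the spectral radius $g=\rho(A)$.

Finally, let $A(z)$ be meromorphic in $\Omega$ with compact values and principal parts of finite rank. If $1+A(z)$ is invertible at one point, then it is invertible outside a set which is discrete in $\Omega$. The index
\[ \ind_\Gamma(1+A)=\frac1{2\pi i}\tr\oint_\Gamma\partial_zA\,(1+A)^{-1}dz \]
along a circle $\Gamma$ bounding a disc in $\Omega$ is the sum of the local indices $\ind_z(1+A)$ inside. It is an integer, and it is unchanged if $A$ is replaced by another such family which is close enough to $A$ on $\Gamma$. If $A$ is holomorphic at $z$, then $\ind_z(1+A)$ is the dimension of the space of principal parts at $z$ of the functions $(1+A)^{-1}f$, where $f$ runs over holomorphic vector-valued germs. In particular it is then positive unless $1+A(z)$ is invertible. These statements are the analytic Fredholm theorem and the Rouch\'e and factorization theorems of Gohberg and Sigal (\cite{GS}, \cite[Appendix~C]{DZ2}).

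\section{Meromorphic continuation of the resolvent}

\subsection{Harnack inequality for the resolvent}
For $r\ge1$ and an integer $k\ge1$ we set
\[ \WW_{r,k}=\{w\in\Cinf_c(B_r;\RR)|\,\|w\|_{C^k}\le1\},\qquad\chi_{r,k}(x)=(1-|x|/r)_+^{k+n}. \]

\begin{prop}\label{prop-harnack}
Let $U\subset\CC$ be bounded, connected and open, $\DD\Subset U$ a disc, $K\subset U$ compact and $k\ge1$. There exist $C,N>0$ with the following property. If $r\ge1$, $0<\ve,\delta\le1$ and
\[ \sigma(P_\ve+\delta w)\cap U=\emptyset\quad\text{for all }w\in\WW_{r,k}, \]
then
\[ \sup_{z\in K}\|\chi_{r,k}R_\ve(z)\chi_{r,k}\|\le Cr^N\Bigl(\delta^{-1}+\sup_{z\in\DD}\|R_\ve(z)\|\Bigr). \]
\end{prop}

The hypothesis will give bounds on spectral radii. In general these say nothing about norms. For a symmetric Green operator they do, by the following lemma, which is proved in subsection~\ref{proof-radius}.

\begin{lemma}\label{lem-radius}
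Let $k\ge1$ and let $Z\subset\CC$ be bounded. There exist $C,N>0$ such that the following holds for $r\ge1$, $0\le\ve\le1$ and $z\in Z$. Let $G=G^T$ be a bounded operator on $L^2(B_r)$ such that $Gf\in H^2_{\mathrm{loc}}(B_r)$ and $(P_\ve-z)Gf=f$ in $B_r$ for all $f$. Then
\[ \|\chi_{r,k}G\chi_{r,k}\|\le Cr^N\Bigl(1+\sup_{w\in\WW_{r,k}}\rho(wG)\Bigr). \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-harnack}]
The map $\zeta\mapsto2\zeta/(1+\zeta^2)$ sends the unit disc conformally onto
\[ Y=\CC\setminus\{t\in\RR|\,|t|\ge1\}. \]
Let $\Phi$ be its inverse and let $\beta=\max_{|\lambda|\le1/2}|\Phi(\lambda)|<1$. For $w\in\WW_{r,k}$ we set
\[ A(z)=a^{-1}wR_\ve(z),\qquad a=\delta^{-1}+2\sup_{\DD}\|R_\ve\|. \]
If $z\in U$ and $-1\le t\le1$, then $1+tA(z)=(P_\ve+ta^{-1}w-z)R_\ve(z)$ is invertible. Hence $\sigma(A(z))\subset Y$, and $\Phi(A(z))$ is holomorphic in $U$. By the spectral mapping theorem, $\rho(\Phi(A))\le1$ on $U$ and $\rho(\Phi(A))\le\beta$ on $\DD$. Then \eqref{eq-two} gives $\rho(\Phi(A))\le\beta^\theta$ on $K$, and therefore
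\[ \rho(wR_\ve(z))\le2a/(1-\beta^{2\theta}),\qquad z\in K. \]
We conclude by Lemma~\ref{lem-radius} with $G=1_{B_r}R_\ve(z)1_{B_r}$, since $\rho(wG)=\rho(wR_\ve(z))$.
\end{proof}

\subsection{Proof of convergence of the cutoff resolvent}
Let $\chi\in L^\infty_{\mathrm{comp}}$ be real and let $G_\ve=\chi R_\ve\chi$. We call the pair $(P,\chi)$ \emph{bounded} if $\Lambda(P)$ is discrete in $\Omega$ and $\limsup_{\ve\to0+}\sup_K\|G_\ve\|<\infty$ for every compact $K\subset\Omega\setminus\Lambda(P)$.

\begin{lemma}\label{lem-transfer}
Suppose that $(P,\chi)$ is bounded.

\noindent
(1). The family $G_\ve$ converges locally uniformly in $\Omega\setminus\Lambda(P)$. The limit $G$ is meromorphic in $\Omega$ with poles of finite rank, and $G=\chi R_0\chi$ on $\CC_+$.

\noindent
(2). The pair $(P+v\chi^2,\chi)$ is bounded for every real $v\in L^\infty$.

\noindent
(3). If $\chi=1_{B_r}$ and $w\in\Cinf_c(B_r;\RR)$, then for all $z\in\Omega$
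\begin{equation}\label{eq-index}
\mu_z(P+w)-\mu_z(P)=\ind_z(1+wG).
\end{equation}
\end{lemma}

\begin{proof}
(1). The set $\Omega\setminus\Lambda(P)$ is connected, and $G_\ve\to\chi R_0\chi$ on $\CC_+$ by Lemma~\ref{lem-upper}. Convergence follows by applying \eqref{eq-two} to $\|G_\ve-G_{\ve'}\|$. Let $z_0\in\Lambda(P)\cap\Omega$ and $\mu=\mu_{z_0}(P)$, and let $z_1(\ve),\dots,z_\mu(\ve)$ be the eigenvalues tending to $z_0$. The function $\prod_j(z-z_j(\ve))G_\ve(z)$ is holomorphic in a fixed disc around $z_0$. It converges on the boundary, and hence inside. Thus $(z-z_0)^\mu G(z)$ is holomorphic at $z_0$. The coefficients of the principal part are norm limits of the operators $\frac1{2\pi i}\oint(z-z_0)^jG_\ve(z)dz$, $j\ge0$, which have rank at most $\mu$.

(2). Let $P'=P+v\chi^2$. The values of $G$ are compact and $1+vG(z)$ is invertible for $\IM z\gg1$. Hence it is invertible outside a set $Z$ which contains $\Lambda(P)\cap\Omega$ and is discrete in $\Omega$. On a compact subset of $\Omega\setminus Z$, the inverse of $1+vG_\ve$ is uniformly bounded for small $\ve$. There $P'_\ve-z$ is invertible and
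\begin{equation}\label{eq-feedback}
\chi(P'_\ve-z)^{-1}\chi=G_\ve(1+vG_\ve)^{-1}.
\end{equation}
This shows that $\Lambda(P')\cap\Omega\subset Z$, and it gives the required bound away from $Z$. Near the points of $Z\setminus\Lambda(P')$ we use the maximum principle.

(3). Let $\Gamma$ be a small circle around $z$, and let $R'_\ve$ be the resolvent of $P_\ve+w$. For small $\ve$,
\[ \ind_\Gamma(1+wG)=\ind_\Gamma(1+wG_\ve)=\ind_\Gamma(1+wR_\ve). \]
The second equality holds because $1+wR_\ve$ is triangular for the decomposition $L^2(B_r)\oplus L^2(B_r^c)$. By the cyclicity of the trace, the last index equals
\[ \frac1{2\pi i}\tr\oint_\Gamma wR_\ve R'_\ve\,d\zeta=\frac1{2\pi i}\tr\oint_\Gamma(R_\ve-R'_\ve)\,d\zeta=\mu_z(P+w)-\mu_z(P).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}, except for \eqref{eq-mult}]
Lemma~\ref{lem-transfer} shows that (c) implies (a) and the meromorphic continuation. By Baire's theorem, (a) implies (b). We assume (b) and prove (c).

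Fix $r\ge1$. Let $U$ run over the countable family of connected finite unions of open discs with rational centers and radii. For $j\ge1$ we set
\begin{equation}\label{eq-closed}
\mathcal{F}_{U,j}=\{w\in X_r|\,\sigma(P_\ve+w)\cap U=\emptyset\text{ for all }0<\ve<1/j\}.
\end{equation}
This set is closed, since an eigenvalue in $U$ persists under small bounded perturbations. Its boundary is therefore nowhere dense. By (b) there is $w_0\in X_r$, lying on none of these boundaries, such that $\Lambda(P+w_0)$ is discrete in $\Omega$. We put
\[ \chi=(|w_0|+1_{B_{r/2}})^{1/2}. \]
As $w_0$ vanishes to infinite order on $\partial B_r$, we have $\chi\le C_k\chi_{r,k}$ for every $k$.

Let $K\subset\Omega\setminus\Lambda(P+w_0)$ be compact. We choose $U$ in our family with $K\cup\{i\}\subset U\Subset\Omega\setminus\Lambda(P+w_0)$. Then $w_0\in\mathcal{F}_{U,j}$ for some $j$, and so $w_0$ is an interior point of $\mathcal{F}_{U,j}$. Thus $P+w_0$ satisfies the hypothesis of Proposition~\ref{prop-harnack} for all $\ve<1/j$, with $k$ and $\delta$ independent of $\ve$. We take for $\DD$ a small disc around $i$, where the resolvent is uniformly bounded. It follows that $\chi(P_\ve+w_0-z)^{-1}\chi$ is uniformly bounded on $K$.

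Hence $(P+w_0,\chi)$ is bounded. Since $|w_0|\le\chi^2$, Lemma~\ref{lem-transfer}.(2) shows that $(P,\chi)$ is bounded. Now $\chi\ge1$ on $B_{r/2}$ and $r$ is arbitrary, so (c) follows from Lemma~\ref{lem-transfer}.(1).
\end{proof}

\subsection{Proof of the multiplicity formula}
\begin{proof}[Proof of \eqref{eq-mult}]
Fix $z_0\in\Omega$. Let $w_0$ attain the minimum at $z_0$ and set $P'=P+w_0$. Then $P'$ also satisfies (a), and hence (c). Take any $r\ge1$ with $\supp w_0\subset B_r$. We denote the continued cutoff resolvents of $P$ and $P'$ on $L^2(B_r)$ by $G$ and $G'$.

We first show that $G'$ is holomorphic at $z_0$. Choose a disc $\DD\Subset\Omega$ centered at $z_0$ with $\overline{\DD}\cap\Lambda(P')\subset\{z_0\}$, and $\delta>0$ with $\delta\|G'\|\le1/2$ on $\partial\DD$. For $w\in\WW_{r,1}$, the index of $1+\delta wG'$ along $\partial\DD$ is zero. The local index at $z_0$ is nonnegative, by \eqref{eq-index} and the minimality. Any other point of $\DD$ where $1+\delta wG'$ is not invertible has a positive index, so there is no such point. Replacing $w$ by $tw$, $-1\le t\le1$, we get
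\[ \sigma(\delta wG'(z))\subset Y,\qquad z\in\overline{\DD}\setminus\{z_0\}, \]
in the notation of the proof of Proposition~\ref{prop-harnack}. The function $\log\rho(\Phi(\delta wG'))$ is subharmonic and negative in the punctured disc, and it is at most $\log\beta$ on $\partial\DD$. Its singularity is removable, so it is at most $\log\beta$ throughout. Therefore $\rho(wG'(z))$ is bounded uniformly in $w\in\WW_{r,1}$ and $z\in\DD\setminus\{z_0\}$.

The operator $G'(z)$ satisfies the hypotheses of Lemma~\ref{lem-radius} for $P'$ and $\ve=0$. Indeed the symmetry passes to the limit $\ve\to0+$, and so does the equation, by interior elliptic estimates. Thus $\chi_{r,1}G'\chi_{r,1}$ is bounded near $z_0$. Since $\chi_{r,1}>0$ on $B_r$, the principal part of $G'$ vanishes.

By \eqref{eq-feedback} and \eqref{eq-index},
\[ G=G'(1-w_0G')^{-1},\qquad(1-w_0G')^{-1}=1+w_0G, \]
and $\mu_{z_0}(P)-\mu_{z_0}(P')=\ind_{z_0}(1-w_0G')$. For a holomorphic germ $f$ at $z_0$, these identities show that $Gf$ is holomorphic if and only if $(1-w_0G')^{-1}f$ is. Hence the index is the dimension of the space $\mathcal{E}$ of principal parts of the functions $Gf$.

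Write the principal part of $G$ as $\sum_{j\ge1}A_j(z-z_0)^{-j}$. For $\varphi\in\Cinf_c(B_r)$, the identity $G(z)(P-z)\varphi=\varphi$ extends from $\CC_+$ and gives $A_{j+1}\varphi=A_j(P-z_0)\varphi$. Thus $\Ran A_j\subset\Ran A_1$, and taking the residue maps $\mathcal{E}$ onto $\Ran A_1$. If $\sum_{j\ge1}u_j(z-z_0)^{-j}\in\mathcal{E}$, then $(P-z)Gf=f$ gives $u_{j+1}=(P-z_0)u_j$ in the sense of distributions in $B_r$. So the residue map is also injective, and $\dim\mathcal{E}=\rank A_1=m_{z_0}$.
\end{proof}

\section{Meromorphic continuation of traces}

\subsection{Propagation of asymptotic expansions}
Away from the eigenvalues, $\|R_\ve(z)\|$ may be exponentially large, but traces are not. Let $z_j(\ve)$ be the eigenvalues of $P_\ve$. If $K$ is compact and disjoint from $\Lambda(P)$, then $|z_j(\ve)-z|\ge c|z_j(\ve)-i|$ for $z\in K$ and small $\ve$. Lidskii's theorem, Weyl's inequality (see \cite{Si}) and Lemma~\ref{lem-upper} give
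\begin{equation}\label{eq-trace}
\tr R_\ve(z)^p=\sum_j(z_j(\ve)-z)^{-p},\qquad\sum_j|z_j(\ve)-z|^{-p}\le C\ve^{-p/2},\quad z\in K.
\end{equation}
Richardson extrapolation shows that a polynomial bound is all we need.

\begin{lemma}\label{lem-prop}
Let $U\subset\CC$ be connected and open. Suppose that, on each relatively compact open subset of $U$, the function $F_\ve$ is holomorphic and $\OO(\ve^{-N})$ for small $\ve>0$. If $F_\ve\sim\sum_{j\ge0}f_j\ve^j$ uniformly on a disc $\DD\Subset U$, then each $f_j$ extends holomorphically to $U$, and the expansion holds locally uniformly in $U$.
\end{lemma}

\begin{proof}
Fix a connected open set $U'$ with $\DD\Subset U'\Subset U$ and a non-integer $\alpha>0$. We define $(TF)_\ve=F_{\ve/2}$ and $H=\prod_{0\le j<J}(T-2^{-j})F$. Since $T-2^{-j}$ annihilates $\ve^j$, we have $H_\ve=\OO(\ve^J)$ on $\DD$. By \eqref{eq-two} in a slightly larger domain than $U'$, we get $H_\ve=\OO(\ve^{\theta J-N})$ on $U'$, where $\theta$ does not depend on $J$. We choose $J$ with $\theta J-N>\alpha$.

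By partial fractions, $F=\sum_{j<J}F^j$, where $F^j=c_j\prod_{l\ne j}(T-2^{-l})F$ with constants $c_j$. Then $(T-2^{-j})F^j=c_jH$, so that on $U'$
\[ (\ve/2)^{-j}F^j_{\ve/2}-\ve^{-j}F^j_\ve=\OO(\ve^{\alpha-j}). \]
Fix a small $\ve_0$ and sum these differences along the sequence $\ve=2^{-l}\ve_1$, where $\ve_0/2<\ve_1\le\ve_0$. For $j>\alpha$ we get $F^j_\ve=\OO(\ve^\alpha)$. For $j<\alpha$ we get $F^j_\ve=a_j\ve^j+\OO(\ve^\alpha)$ with $a_j$ holomorphic in $U'$. Thus $F_\ve=\sum_{j<\alpha}a_j\ve^j+\OO(\ve^\alpha)$, uniformly in $\ve_1$. On $\DD$ we must have $a_j=f_j$. Hence $a_j$ is independent of $\ve_1$ and continues $f_j$ to $U'$.
\end{proof}

\subsection{Rapidly decaying perturbations}\label{sec-decay}
\begin{proof}[Proof of Theorem~\ref{thm-2}]
Let $\widetilde R_\ve$ be the resolvent of $Q_\ve$, and let $F_\ve=\tr(R_\ve^p-\widetilde R_\ve^p)$. On $\CC_+$,
\[ R_\ve^p-\widetilde R_\ve^p=-\sum_{j=1}^pR_\ve^jW\widetilde R_\ve^{p+1-j}. \]
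We expand each resolvent by Lemma~\ref{lem-upper}. The losses of weight are recovered by $W$, which is bounded from $L^2_s$ to $L^2_{s'}$ for all $s,s'$. By H\"older's inequality for Schatten classes, each product is of trace class, also for $\ve=0$, and has a complete expansion in trace norm. Hence $F_\ve$ has a complete expansion on $\CC_+$ with leading term $F$. By \eqref{eq-trace} and Lemma~\ref{lem-prop}, both $F$ and the expansion extend to the connected set $\Omega\setminus(\Lambda(P)\cup\Lambda(Q))$.

Let $\Gamma$ be a small circle around $z\in\Omega$. Let $z_j(\ve)$ and $\tilde z_j(\ve)$ be the eigenvalues of $P_\ve$ and $Q_\ve$ inside it. The function
\begin{equation}\label{eq-subtract}
F_\ve(\zeta)-\sum_j(z_j(\ve)-\zeta)^{-p}+\sum_j(\tilde z_j(\ve)-\zeta)^{-p}
\end{equation}
is holomorphic inside $\Gamma$. On $\Gamma$ it converges to $F(\zeta)-(\mu_z(P)-\mu_z(Q))(z-\zeta)^{-p}$. This limit therefore extends holomorphically to the interior.

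If $z\notin\Lambda(Q)$, then for $l\ge1$
\[ \frac1{2\pi i}\oint_\Gamma(\zeta-z)^{l+p-1}F_\ve(\zeta)d\zeta=(-1)^p\binom{l+p-1}{p-1}\sum_j(z_j(\ve)-z)^l. \]
So the power sums of the $z_j(\ve)-z$ have complete expansions without constant term. By Newton's identities the same holds for their elementary symmetric functions, which proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{example}]
For $x\ge0$ we have $V=e^{-\alpha x}+e^{-\bar\alpha x}$ with $\alpha=1+4i$. Put $\nu_{jl}=j\alpha+l\bar\alpha$. The Jost solution is
\[ f(x,\lambda)=e^{i\lambda x}\sum_{j,l\ge0}c_{jl}e^{-\nu_{jl}x},\qquad\nu_{jl}(\nu_{jl}-2i\lambda)c_{jl}=c_{j-1,l}+c_{j,l-1}, \]
where $c_{00}=1$ and coefficients with a negative index are zero. Since $|\nu_{jl}|\ge j+l$, the series defines a meromorphic function of $\lambda\in\CC$. Hence the Green function is meromorphic.

At $\lambda_0=2-i/2$, the factor $\nu_{jl}-2i\lambda$ vanishes only for $(j,l)=(1,0)$. So $f$ has a simple pole there, and its residue is a solution asymptotic to a nonzero multiple of $e^{-i\lambda_0x}\in L^2(0,\infty)$. As $\lambda_0^2$ is not real, neither this solution nor its derivative vanishes at $0$. By the Jost--Pais formula (\cite[Chapter~5]{Si}), with $Q=-\partial_x^2$,
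\[ \mathcal{D}(\lambda^2):=\det(1+V(Q-\lambda^2)^{-1})=f(0,\lambda)\partial_xf(0,\lambda)/(i\lambda). \]
Thus $\mathcal{D}$ has a double pole at $z_0=\lambda_0^2$, and $F=-\partial_\zeta^p\log\mathcal{D}/(p-1)!$ has the principal part $-2(z_0-\zeta)^{-p}$. If $z_0$ were not an accumulation point of $\Lambda(P)$, then Theorem~\ref{thm-2} would apply in the union of Xiong's region and a small disc around $z_0$. It would give $\mu_{z_0}(P)=-2$, which is absurd.
\end{proof}

\subsection{Even potentials in one dimension}
\begin{proof}[Proof of Theorem~\ref{thm-3}]
The restrictions of $R_\ve$ to odd and even functions are the Dirichlet and Neumann resolvents $R^D_\ve$ and $R^N_\ve$ on $(0,\infty)$. Take $\varphi\in\Cinf_c([0,\infty))$ equal to $1$ near $0$. For $z\in\CC_+$, the function $\psi_\ve=\varphi-R_\ve^D(z)(P_\ve-z)\varphi$ is the $L^2$ solution on $(0,\infty)$ with $\psi_\ve(0)=1$. The Weyl function is
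\[ M_\ve(z)=\psi_\ve'(0)=-\int_0^\infty\psi_\ve\,(P_\ve-z)\varphi\,dx. \]
It has no zeros in $\CC_+$ for $0\le\ve\le1$, and it has a complete expansion in $\ve$ there by Lemma~\ref{lem-upper}. Green's formula gives $(R^D_\ve f)'(0)=\int\psi_\ve f\,dx$. It follows that $R^D_\ve-R^N_\ve=M_\ve^{-1}\psi_\ve\otimes\psi_\ve$ and $\partial_zM_\ve=\int\psi_\ve^2dx$. Hence
\begin{equation}\label{eq-weyl}
F_\ve:=\tr\bigl((R^D_\ve)^p-(R^N_\ve)^p\bigr)=\frac1{(p-1)!}\partial_z^p\log M_\ve.
\end{equation}
By \eqref{eq-trace} and Lemma~\ref{lem-prop}, $F_\ve$ converges on the component $U$ of $\CC\setminus\Lambda(P)$ which contains $\CC_+$.

Suppose that $E$ is not in an unbounded component of $\Lambda(P)$. Then a Jordan curve $\Gamma$ disjoint from $\Lambda(P)$ encloses $E$. This is clear if $E\notin\Lambda(P)$. Otherwise we apply Zoretti's theorem \cite[Chapter~VI]{W} to the part of $\Lambda(P)$ in a large closed disc. That theorem says that a component of a compact plane set is enclosed by Jordan curves which avoid the set and are arbitrarily close to the component.

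Since $E$ is real, $\Gamma$ meets $\CC_+$, and so $\Gamma\subset U$. The numbers of Dirichlet and Neumann eigenvalues inside $\Gamma$ are constant for small $\ve$, and these eigenvalues converge along some sequence $\ve\to0+$. We subtract their contributions as in \eqref{eq-subtract} and use the maximum principle. It follows that, near $E$, the function $F_0$ is the sum of $l(E-z)^{-p}$ with $l\in\ZZ$ and a holomorphic function. Integrating \eqref{eq-weyl} for $\ve=0$, we find $M_0=(z-E)^{-l}e^g$ with $g$ holomorphic near $E$. This proves the first assertion.

Now let $V=\sin x/x$ and $E=1/4$. The behavior of solutions at this energy is classical (\cite{HL}, \cite{HKS}), and we recall the computation. We write a solution of $-u''+Vu=u/4$ as
\[ u=a\cos\tfrac x2+b\sin\tfrac x2,\qquad u'=\tfrac12\bigl(-a\sin\tfrac x2+b\cos\tfrac x2\bigr). \]
Then $y=(a,b)^T$ satisfies
\[ y'=\frac{\sin x}x\begin{pmatrix}-\sin x&\cos x-1\\ \cos x+1&\sin x\end{pmatrix}y=\frac1x(A+B'(x))y, \]
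where $A=\mathrm{diag}(-1/2,1/2)$ and $B$ is periodic. The substitution $y=(1+B/x)\tilde y$ gives $\tilde y'=(A/x+\OO(x^{-2}))\tilde y$. By Levinson's theorem there are real solutions
\[ u_-=x^{-1/2}\bigl(\cos\tfrac x2+o(1)\bigr),\qquad u_+=x^{1/2}\bigl(\sin\tfrac x2+o(1)\bigr),\qquad x\to\infty. \]
Thus $u_-\notin L^2(0,\infty)$, while $u_-$ is subordinate, that is, $\|u_-\|_{L^2(0,L)}/\|u_+\|_{L^2(0,L)}\to0$.

Let $\widetilde M$ be the Weyl function for the self-adjoint boundary condition at $0$ satisfied by $u_-$. By the theorem of Gilbert and Pearson \cite{GP}, subordinacy of the solution satisfying the boundary condition implies $|\widetilde M(E+i\eta)|\to\infty$ as $\eta\to0+$. If $M_0$ were meromorphic near $E$, then its M\"obius transform $\widetilde M$ would have a pole at $E$. The mass $\lim_{\eta\to0+}\eta|\widetilde M(E+i\eta)|$ of the spectral measure at $E$ would then be positive. So $E$ would be an eigenvalue and $u_-\in L^2(0,\infty)$, a contradiction.
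\end{proof}

\section{The limit set for generic potentials}
We now write $h=\ve^{1/2}$. Approximate eigenfunctions concentrate where the imaginary part of $P_\ve-z$ vanishes. The following quantitative statement is proved in subsection~\ref{proof-local}.

\begin{lemma}\label{lem-local}
For every $J$ and every bounded $Z\subset\CC$ there is $C>0$ such that
\[ \|1_{\{|\ve x^2+\IM z|\ge s\}}u\|\le Cs^{-1}\|(P_\ve-z)u\|+Ch^J\|u\| \]
for $z\in Z$, $0<\ve\le1$, $h^{1/8}\le s\le1$ and $u\in D(P_\ve)$.
\end{lemma}

\begin{prop}\label{prop-ess}
Let $z_0=E-iy$ with $E\in\RR$ and $y>0$, and let $U$ be a disc centered at $z_0$. Suppose that $\sigma(P_\ve+w)\cap U=\emptyset$ for all $0<\ve<\ve_0$ and all $w$ in a neighborhood of $0$ in $\mathscr{S}(\RR^n;\RR)$. Then $E\notin\sigma_{\mathrm{ess}}(P)$.
\end{prop}

\begin{proof}
Let $\DD(z,\gamma)$ denote the disc of center $z$ and radius $\gamma$. We may assume that $U=\DD(z_0,4\gamma)$ with $4\gamma\le1$. We take $h$ small and set
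\[ N_j=1+\sup_{\DD(z_0,j\gamma)}\|R_\ve\|,\qquad j=1,3. \]

We first prove that $N_3$ is polynomially bounded. Let $r=2(y+2)^{1/2}/h$. Then $\ve x^2+\IM z\ge1$ for $|x|\ge r/2$ and $z\in U$, so Lemma~\ref{lem-local} gives $\|1_{\{|x|\ge r/2\}}R_\ve\|\le C+Ch\|R_\ve\|$. The transpose has the same bound. Hence, for each $k$,
\[ \|R_\ve\|\le C+C\|\chi_{r,k}R_\ve\chi_{r,k}\|\quad\text{on }U. \]
The given neighborhood contains $cr^{-k}\WW_{r,k}$ for some $k$ and $c>0$ independent of $r$. Proposition~\ref{prop-harnack} therefore implies, for some $a>0$,
\begin{equation}\label{eq-N}
N_3\le Ch^{-a}N_1.
\end{equation}
Let $1_+$ and $1_-$ be the indicator functions of $\{\ve x^2\ge y\}$ and $\{\ve x^2<y\}$. By Lemma~\ref{lem-local} with $s=\gamma$, we have $\|1_\pm R_\ve\|\le C_J(1+h^JN_3)$ on $\DD(z_0\pm2i\gamma,\gamma/2)$. We apply \eqref{eq-two} in $\DD(z_0,3\gamma)$ to both functions and add the results. This gives
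\[ N_1\le C_J(1+h^JN_3)^\theta N_3^{1-\theta} \]
with $\theta$ independent of $J$. By \eqref{eq-N}, $N_3\le C_Jh^{-a/\theta}(1+h^JN_3)$. Choosing $J>a/\theta$, we obtain $N_3\le Ch^{-a/\theta}$.

We next improve this to a uniform bound on the thin shell
\[ S=\{x|\,|\ve x^2-y|\le h^{1/8}\}. \]
Let $z=z_0+\gamma e^{it}$. If $\gamma|\sin t|\ge2h^{1/8}$, then Lemma~\ref{lem-local} with $s=\gamma|\sin t|/2$ and the bound on $N_3$ give $\|1_SR_\ve(z)\|\le C/|\sin t|$. The other values of $t$ form a set of measure $\OO(h^{1/8})$. By the sub-mean value inequality,
\[ \log\|1_SR_\ve(z_0)\|\le C+Ch^{1/8}\log(1/h)\le C. \]
So $\|u\|\le C\|(P_\ve-z_0)u\|$ for $u\in\Cinf_c$ supported in $S$. Since $P_\ve-z_0=P-E+\OO(h^{1/8})$ on $S$, we conclude that
\begin{equation}\label{eq-shell}
\|u\|\le C\|(P-E)u\|
\end{equation}
for these $u$. As $h$ is any small number, \eqref{eq-shell} holds uniformly for $u$ supported in $\{||x|-L|\le cL^{7/8}\}$ and all large $L$.

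Finally, take $\phi\in\Cinf_c((-1,1);\RR)$ with $\sum_{l\in\ZZ}\phi(t-l)^2=1$, and put $\phi_l(x)=\phi(|x|^{1/4}-l)$. For large $l$, the support of $\phi_l$ lies in the above shell with $L=l^4$. Let $u\in\Cinf_c(\{|x|>L_0\})$ with $L_0$ large. Applying \eqref{eq-shell} to each $\phi_lu$ and then using \eqref{eq-grad}, we get
\begin{align*}
\|u\|^2&\le C\|(P-E)u\|^2+C\|\jx^{-3/4}\nabla u\|^2+C\|\jx^{-3/2}u\|^2\\
&\le C\|(P-E)u\|^2+CL_0^{-1/2}\|u\|^2.
\end{align*}
Thus \eqref{eq-shell} holds for all $u\in\Cinf_c$ supported outside a fixed ball. If $E\in\sigma_{\mathrm{ess}}(P)$, there is a normalized, weakly null sequence $u_j\in\Cinf_c$ with $(P-E)u_j\to0$. By \eqref{eq-grad} and Rellich's theorem, $u_j\to0$ in $H^1_{\mathrm{loc}}$. Cutting $u_j$ off near that ball contradicts \eqref{eq-shell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}]
Suppose that $\ve_j\to0+$, $z_j\to E-iy$, $\|u_j\|=1$ and $(P_{\ve_j}-z_j)u_j\to0$. Then $y\ge0$. By Lemma~\ref{lem-local}, $\|1_{\{|\ve_jx^2-y|\ge s\}}u_j\|\to0$ for every $s>0$. Let $v_j=\psi(\ve_jx^2-y)u_j$, where $\psi\in\Cinf_c(\RR)$ equals $1$ near $0$. Then $\|v_j\|\to1$ and $(\ve_jx^2-y)v_j\to0$. By \eqref{eq-grad}, $[\Delta,\psi(\ve_jx^2-y)]u_j=\OO(\ve_j^{1/4})$. Hence $(P-E)v_j\to0$. If $y>0$, then moreover $v_j\to0$ weakly. In either case $E-iy\in\Sigma(P)$.

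It follows that $R_\ve$ exists and is uniformly bounded for small $\ve$ on every compact set disjoint from $\Sigma(P)$. In particular $\Lambda(P)\subset\Sigma(P)$. If $E\in\sigma_d(P)$, a small circle around $E$ is such a compact set. If $E$ were not in $\Lambda(P)$, the maximum principle would bound $R_\ve(E)$ uniformly. Letting $\ve\to0+$, we would get $\|u\|\le C\|(P-E)u\|$ on the core $\Cinf_c$, which is false. So $\sigma_d(P)\subset\Lambda(P)$.

By Lemma~\ref{lem-upper}, every $w\in\mathscr{S}(\RR^n;\RR)$ is $P$-compact, and hence $\sigma_{\mathrm{ess}}(P+w)=\sigma_{\mathrm{ess}}(P)$. Let $U$ run over the discs with rational radii and with centers in a countable dense subset of $\sigma_{\mathrm{ess}}(P)-i(0,\infty)$. We define closed sets $\mathcal{F}_{U,j}$ as in \eqref{eq-closed}, with $\mathscr{S}(\RR^n;\RR)$ in place of $X_r$. None of them has an interior point $w_0$, by Proposition~\ref{prop-ess} applied to $P+w_0$. The complement of their union is therefore a dense $G_\delta$ set. For $w$ in this set, $\Lambda(P+w)$ meets the closure of every $U$. Since $\Lambda(P+w)$ is closed and contains $\sigma_d(P+w)$, it contains $\Sigma(P+w)$. The last statement follows from $\sigma_{\mathrm{ess}}(-\Delta+x_1)=\RR$.
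\end{proof}

\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{lem-upper}}\label{proof-upper}
Let $\mathcal{B}=\{u|\,\nabla u,\ \jx u\in L^2\}$ be the form domain of the harmonic oscillator. The $j$-th singular value of the embedding $\mathcal{B}\subset L^2$ is $\OO(j^{-1/(2n)})$, so this embedding belongs to $\mathcal{S}_p$. For $u\in\Cinf_c$ and $f=(P_\ve-i)u$ we have $\ve\|xu\|^2+\|u\|^2\le\|f\|\|u\|$. Together with \eqref{eq-grad} this gives $\|u\|_{\mathcal{B}}\le C\ve^{-1/2}\|f\|$, and the first claim follows.

The remaining estimates are uniform for $0\le\ve\le1$ and $z$ in a compact subset of $\CC_+$. Let $g=(\lambda^2+x^2)^{s/2}$ with $\lambda\ge1$, and $b=\nabla\log g$. On $\Cinf_c$ we have
\[ gP_\ve g^{-1}=P_\ve+B,\qquad B=2b\cdot\nabla+\mathrm{div}\,b-|b|^2. \]
Since $|b|\le|s|\lambda^{-1/2}\jx^{-1/2}$, inequality \eqref{eq-grad} with $\phi=\jx^{-1/2}$ gives $\|Bu\|\le C\lambda^{-1/2}\|(P_\ve-z)u\|$. We fix a large $\lambda$. Then $P_\ve+B-z$ is invertible on $D(P_\ve)$, it has the core $\Cinf_c$, and $v=(P_\ve+B-z)^{-1}f$ satisfies
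\[ \|v\|+\|\jx^{-1}v\|_{\mathcal{B}}\le C\|f\|. \]
If $s\ge0$, then $g^{-1}(P_\ve+B-z)^{-1}=R_\ve g^{-1}$, as both sides are bounded and agree on $(P_\ve+B-z)\Cinf_c$. If $s\le0$, then $(P_\ve+B-z)^{-1}g=gR_\ve$, as both sides are bounded and agree on $(P_\ve-z)\Cinf_c$. Thus $R_\ve$ is uniformly bounded on $L^2_s$ and in $\mathcal{S}_p(L^2_s,L^2_{s-1})$, and $(P_\ve-z)\Cinf_c$ is dense in $L^2_s$.

The identity $R_\ve=R_0+i\ve R_\ve x^2R_0$ holds on $(P-z)\Cinf_c$, and hence from $L^2_s$ to $L^2_{s-2}$. Iterating it gives the expansion with the remainder $(i\ve)^JR_\ve(x^2R_0)^J$. \qed

\subsection{Proof of Lemma~\ref{lem-radius}}\label{proof-radius}
Solutions of the equation are almost constant on small balls. We use this to compare $G$, at the place where it is largest, with a symmetric $2\times2$ matrix. We will choose first a small $\kappa\in(0,1/4)$ and then a small $c\in(0,\kappa/4)$. Until they are fixed, the constants $C$ are independent of them. We set
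\[ d(x)=cr^{-1}(1-|x|/r)_+. \]
For $x\in B_r$, let $O_x$ and $\widetilde O_x$ be the balls centered at $x$ with radii $d(x)$ and $2d(x)/\kappa$. The Lipschitz constant of $d$ is at most $c$. Hence $d(x)/2\le d\le2d(x)$ on $\widetilde O_x$, and $\widetilde O_x\Subset B_r$.

We claim that, if $c$ is small depending on $\kappa$, then
\begin{equation}\label{eq-const}
\inf_{a\in\CC}\|u-a\|_{L^2(O_x)}\le C\kappa^{n/2+1}\|u\|_{L^2(\widetilde O_x)}+C\|f\|_{L^2(\widetilde O_x)}
\end{equation}
for $u\in H^2(\widetilde O_x)$ and $f=(P_\ve-z)u$. To prove it, put $\ell=d(x)/\kappa$ and $\eta=\kappa^{n/2+1}$, and write $P_\ve-z=-\Delta+q$. Let $O'$ be the ball of radius $\ell$ centered at $x$. Take a cutoff $\phi$ equal to $1$ on $O'$, supported within distance $3\ell/2$ of $x$, with $|\partial^\alpha\phi|\le C\ell^{-|\alpha|}$ for $|\alpha|\le2$. Unmarked norms are taken on $\widetilde O_x$. Since $\ell r\le c/\kappa$, Assumption~\ref{asm} gives, for small $c$,
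\[ \ell^2\|q\phi u\|\le\eta\ell^2\|\Delta(\phi u)\|+\ell^2(C_\eta+Cr^2)\|u\|\le\eta\bigl(\ell^2\|\Delta(\phi u)\|+\|u\|\bigr). \]
The equation and \eqref{eq-grad} give $\ell^2\|\Delta(\phi u)\|\le\ell^2\|q\phi u\|+C\|u\|+C\|f\|$. Combining these, we obtain
\[ \ell^2\|\Delta u\|_{L^2(O')}\le C\eta\|u\|+C\|f\|. \]
Let $v$ be harmonic in $O'$ with $u-v\in H^1_0(O')$. Then $\|u-v\|_{L^2(O')}\le C\ell^2\|\Delta u\|_{L^2(O')}$. The interior gradient estimate gives $\|v-v(x)\|_{L^2(O_x)}\le C\kappa^{n/2+1}\|v\|_{L^2(O')}$, and \eqref{eq-const} follows.

We next set
\[ T_{xy}=d(x)^kd(y)^k1_{O_x}G1_{O_y},\qquad M=\sup_{x,y\in B_r}\|T_{xy}\|<\infty. \]
Let $e_x=|O_x|^{-1/2}1_{O_x}$, and let $\pi_x$ be the orthogonal projection onto $\CC e_x$. The ball $\widetilde O_x$ is covered by $C\kappa^{-n}$ balls $O_{x'}$ with $x'\in\widetilde O_x$. Summing squares, we find
\[ d(x)^kd(y)^k\|1_{\widetilde O_x}G1_{O_y}\|\le C\kappa^{-n/2}M. \]
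Then \eqref{eq-const} gives $\|(1-\pi_x)T_{xy}\|\le C\kappa M+C$. Assume that $M\ge1/\kappa$. Since $T_{xy}^T=T_{yx}$, we obtain
\begin{equation}\label{eq-rankone}
\|T_{xy}-t(x,y)e_x\otimes e_y\|\le C\kappa M,
\end{equation}
where $t(x,y)=(e_x,T_{xy}e_y)$ is symmetric and $|t(x,y)|\le M$. For small $\kappa$ we can therefore choose $y_1,y_2\in B_r$ with $|t(y_1,y_2)|\ge M/2$. Put $t_{ij}=t(y_i,y_j)$. From
\[ t_{12}^2=t_{11}t_{22}-\det(t_{ij}) \]
we see that, for some nonempty $I\subset\{1,2\}$, the matrix $(t_{ij})_{i,j\in I}$ has an eigenvalue of modulus at least $M/3$.

Fix a nonzero $\psi\in\Cinf_c(B_1;[0,1])$, and set
\[ \psi_i(x)=\psi\Bigl(\frac{x-y_i}{d(y_i)}\Bigr),\qquad w=\sum_{i\in I}d(y_i)^{2k}\psi_i^2. \]
Then $w\in C\WW_{r,k}$. The products $AB$ and $BA$ of two bounded operators have the same nonzero spectrum. Thus $wG$ has the same nonzero spectrum as the operator matrix $\mathcal{T}=(\psi_iT_{y_iy_j}\psi_j)_{i,j\in I}$ on $\bigoplus_{i\in I}L^2(B_r)$. This does not require the two balls to be disjoint. By \eqref{eq-rankone},
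\[ \|\mathcal{T}-\mathcal{T}_0\|\le C\kappa M,\qquad\mathcal{T}_0=\bigl(t_{ij}\,\psi_ie_{y_i}\otimes\psi_je_{y_j}\bigr)_{i,j\in I}. \]
The operator $\mathcal{T}_0$ is unitarily equivalent to $b\,(t_{ij})_{i,j\in I}\oplus0$, where $b=\|\psi\|^2/|B_1|$. It has an eigenvalue $\lambda$ with $|\lambda|\ge bM/3$. One of the circles centered at $\lambda$ with radii $|\lambda|/4$ and $|\lambda|/2$ has distance at least $|\lambda|/8$ from $\sigma(\mathcal{T}_0)$. On that circle the resolvent of $\mathcal{T}_0$ is bounded by $C/M$, by Cramer's rule. If $\kappa$ is small, the Riesz projections of $\mathcal{T}$ and $\mathcal{T}_0$ for this circle have the same rank. Then $\rho(wG)\ge bM/6$. We now fix $\kappa$ and $c$. Including the case $M<1/\kappa$, we have proved
\[ M\le C\Bigl(1+\sup_{w\in\WW_{r,k}}\rho(wG)\Bigr). \]

By the Vitali covering lemma, $B_r$ is covered by a sequence of balls $O_{y_j}$ with $\sum_jd(y_j)^n\le Cr^n$. Hence
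\[ \|d^{k+n}Gd^{k+n}\|\le C\sum_{i,j}d(y_i)^nd(y_j)^nM\le Cr^{2n}M. \]
Since $d^{k+n}=(c/r)^{k+n}\chi_{r,k}$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem-local}}\label{proof-local}
We put $f=(P_\ve-z)u$, $t(x)=\ve x^2+\IM z$ and $A(b)=\|1_{\{|t|\ge bs\}}u\|$. Fix $1/2\le b<b'\le1$, and let $b''$ be their midpoint. Take smooth functions $\psi_0,\phi_0:\RR\to[0,1]$ such that $\psi_0=0$ on $(-\infty,b'']$, $\psi_0=1$ on $[b',\infty)$, $\phi_0=1$ on $[b'',b']$ and $\supp\phi_0\subset[b,2]$. For either sign, set $\psi=\psi_0(\pm t/s)$ and $\phi=\phi_0(\pm t/s)$. On $\supp\phi$ we have $|x|\le C/h$, so $|\nabla\psi|+|\nabla\phi|\le Ch/s$.

Integration by parts gives
\[ |(\psi u,t\psi u)|\le\|\psi u\|\bigl(\|f\|+2\|\nabla\psi\cdot\nabla u\|\bigr). \]
On $\supp\psi$ we have $\pm t\ge s/2$. Using \eqref{eq-grad}, we obtain
\[ s\|\psi u\|\le C\|f\|+Chs^{-1}\|\phi\nabla u\|\le C\|f\|+Ch^{1/2}s^{-1}A(b). \]
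We add the estimates for the two signs. Since $h^{1/2}s^{-2}\le h^{1/4}$,
\[ A(b')\le Cs^{-1}\|f\|+Ch^{1/4}A(b). \]
Applying this $4J$ times along a subdivision of $[1/2,1]$ proves the lemma. \qed

\end{document}
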